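# Hub saturation and the attrition of kinetic growth walks on random networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kinetic growth walks and non-reversal walks are studied on networks drawn uniformly from the simple graphs with $N$ nodes and given degrees. Their limiting length distributions and moments are obtained with proof, without any condition on the second moment of the degrees. For lowest degree $k_0\ge3$, the survival probability of a kinetic growth walk is asymptotically an explicit function of the degree sequence, the same for almost every network. The known estimate $\langle L\rangle\sim(N/\langle k^2\rangle)^{1-1/k_0}$ for the mean attrition length is confirmed for short-tailed degree distributions. For $P(k)\sim k^{-\gamma}$ with $2<\gamma<3$ it can be wrong by a power of $N$. Put $\sigma=(k_0-1)(\gamma-2)$. If the largest degree is much greater than $N^{1/(1+\sigma)}$, then $\langle L\rangle\sim N^{\sigma/(1+\sigma)}$, and $L$ follows a Weibull law of index $1+\sigma$ instead of $k_0$. The amplitude, the crossover between the two regimes and the logarithmic correction at $\gamma=3$ are also found.

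## I. Introduction

Many natural and technological networks have broad degree distributions, often close to a power law with an exponent $\gamma$ between 2 and 3 [1]. Their hubs strongly affect transport and search. A searcher gains by avoiding nodes it has already seen [2], but it may then reach a node with no way out. The simplest model of this is the kinetic growth walk (KGW) [3], which moves to a random unvisited neighbour until there is none. Its number of steps is the attrition length $L$.

Herrero [4,5] studied KGWs on random networks with given degrees, using an approximate calculation and simulations. For $N$ nodes, of which $N_{k_0}$ have the lowest degree $k_0$, he obtained

$$\Pr(L>n)\approx e^{-(n/x_0)^{k_0}},\qquad x_0^{k_0}=\frac{k_0}{q}\Big(\frac Nw\Big)^{k_0-1},\tag{1}$$

where

$$w=\frac{\langle k^2\rangle-2\langle k\rangle}{\langle k\rangle^2},\qquad q=\frac{k_0N_{k_0}}{N\langle k\rangle}.\tag{2}$$

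He applied Eq. (1) to regular, short-tailed and scale-free networks, including those with $\gamma<3$. For the self-intersection length $l$ of non-reversal walks he found $\langle l\rangle\approx(\pi N/2w)^{1/2}$.

Tishby, Biham and Katzav later derived a Gompertz law for $L$ on Erdős–Rényi networks [6]. Colombani, Bertagnolli and Artime gave an approximate recursion for the degrees of the unvisited network, from which the distribution of $L$ can be computed numerically [7]. Among rigorous results, Enriquez *et al.* found the limiting profile of depth-first search for finite $\langle k^2\rangle$ [8]. That search coincides with a KGW until it first backtracks, but their limit concerns times of order $N$ and does not resolve $L$. They also remarked that hubs should be visited on a shorter time scale. Recent papers bound the order of the self-intersection length on regular and bounded-degree graphs [9]. We know of no earlier proof of Eq. (1), nor of a correction to its exponent.

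Here we determine the asymptotic laws of $L$ and $l$ for general degree sequences. Equation (1) assumes that the total degree of the visited nodes grows linearly in time. A hub can be visited only once, however, and the walk may exhaust the hubs long before it is blocked. We show that this changes both the exponent of $\langle L\rangle$ and the shape of the distribution.

Section II gives the definitions and the general result. Sections III and IV prove it, by estimating one step and then the whole walk. Regular and short-tailed networks are treated in Sec. V, and scale-free networks in Sec. VI. Section VII discusses the results.

## II. Definitions and method

The network $G$ is uniform among the graphs with degrees $k_1,\dots,k_N$ that have no self-links or multiple links. We assume that such graphs exist. Let $M=N\langle k\rangle$ be the number of ends of links, $K$ the largest degree, and $D(j)$ the sum of the $j$ largest degrees. We write $f\simeq g$ if $f/g\to1$ as $N\to\infty$, and $f\asymp g$ if $f/g$ stays between positive constants. The letters $c$ and $C$ denote positive constants independent of $N$.

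We assume that $k_0\ge2$ is fixed, that $N_{k_0}/N$ and $\langle k\rangle-2$ stay bounded away from zero, and that

$$\lim_{b\to\infty}\limsup_{N\to\infty}\frac1N\sum_{v:\,k_v>b}k_v=0.\tag{3}$$

Condition (3) holds whenever the degree distribution converges together with its finite mean. Since $D(j)\le bj+\sum_{k_v>b}k_v$, it implies that $M\asymp N$ and that $D(j)/M$ is small when $j/N$ is small. In particular $K=o(N)$ and $D(K)=o(N)$. As $\sum_v(k_v-2)\ge cN$, a positive fraction of the nodes have degree at least 3.

A walk $v_0,v_1,\dots$ starts at a uniformly chosen node, and $S_n=\{v_0,\dots,v_n\}$. We treat two kinds of walks together, each with a stopping time $T$ and two parameters $m$ and $a\asymp1$.

* A *non-reversal walk* moves to a uniform neighbour other than the previous node. It makes $l$ steps before it first selects a visited node. We put $T=l+1$, $m=1$ and $a=1$.
* A *KGW* moves to a uniform unvisited neighbour. Its length $L$ is the first $n$ for which $v_n$ has none. We put $T=L$, $m=k_0-1$ and $a=k_0!\,N_{k_0}/M$.

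We compare the visited set with a simpler random set. Give the nodes independent exponential clocks of rates $\lambda_v=k_v/M$, a standard way of sampling in proportion to degree [10]. Let $U(t)$ be the set of nodes whose clocks have rung by time $t$. Define

$$y_v=\frac{k_v-2}{M},\qquad \pi_v(t)=1-e^{-\lambda_vt},\qquad e_m(S)=\sum_{A\subseteq S,\,|A|=m}\ \prod_{v\in A}y_v.\tag{4}$$

The variable $X(t)=e_m(U(t))$ lies in $[0,1]$ and has mean

$$\mu(t)=\sum_{|A|=m}\ \prod_{v\in A}y_v\pi_v(t).\tag{5}$$

Finally put

$$\Lambda(t)=a\int_0^tX(s)\,ds,\qquad H(t)=\mathrm E\,\Lambda(t),\qquad \Phi(t)=\mathrm E\,e^{-\Lambda(t)},\tag{6}$$

and define the length $n_*$ by $H(n_*)=1$.

**Theorem.** *Under the assumptions above, the following hold as $N\to\infty$.*

*(i) For both kinds of walks, $\sup_n|\Pr(T>n)-\Phi(n)|\to0$.*

*(ii) One has $\Pr(T>n)\le Ce^{-cn/n_*}$, and for each fixed $j\ge1$,*
$$\langle T^j\rangle\simeq j\int_0^\infty t^{j-1}\Phi(t)\,dt\asymp n_*^j.$$

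*(iii) For KGWs with $k_0\ge3$, $\Phi$ can be replaced by $e^{-H}$ in (i) and (ii). Explicitly,*

$$\Pr(L>n)=\exp\Bigg[-\frac{k_0!\,N_{k_0}}{M^{k_0}}\int_0^n\sum_{|A|=k_0-1}\ \prod_{v\in A}(k_v-2)\big(1-e^{-k_vt/M}\big)\,dt\Bigg]+o(1).\tag{7}$$

*(iv) For these walks no average over networks is needed. In probability, $\sup_n|\Pr(L>n\,|\,G)-e^{-H(n)}|\to0$ and $\mathrm E(L^j|G)/\langle L^j\rangle\to1$.*

In the remaining cases $m=1$, and $\Lambda$ is a sum of independent terms. Integrating over each clock gives

$$\Phi(t)=\prod_v\frac{\lambda_ve^{-ay_vt}-ay_ve^{-\lambda_vt}}{\lambda_v-ay_v}.\tag{8}$$

This is a network analogue of the birthday laws for unequal probabilities of Camarri and Pitman [11].

## III. Probabilities for a single step

When $\langle k^2\rangle$ diverges, a random pairing of the ends of links is rarely a simple graph. We therefore count simple graphs directly.

### A. Links among the visited nodes

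Let $R$ be a set of nodes for which $\eta=[D(|R|)+D(K)]/M$ is smaller than a suitable constant. For a graph $F$ on $R$, let $\mathcal N(F)$ be the number of networks that induce $F$ on $R$. Write $f_u=k_u-\deg_Fu$. If $u,v\in R$ are not adjacent in $F$, then

$$\mathcal N(F+uv)=[1+O(\eta)]\,\frac{f_uf_v}{M}\,\mathcal N(F).\tag{9}$$

We prove this by the switching method [12], adapting the three-link switching used by Gao and Ohapkin [13].

In a network inducing $F$, choose neighbours $z_1$ of $u$ and $z_2$ of $v$ outside $R$, in $f_uf_v$ ways. Then choose a directed link $z_3z_4$ such that $z_3,z_4\notin R\cup\{z_1,z_2\}$ and neither $z_1z_3$ nor $z_2z_4$ is a link. The neighbours of any node have total degree at most $D(K)$. So at most $2D(|R|)+4K+2D(K)$ of the $M$ directed links are excluded. Replacing $uz_1,vz_2,z_3z_4$ by $uv,z_1z_3,z_2z_4$ gives a network inducing $F+uv$.

An inverse switching is specified by two directed links $z_1z_3$ and $z_2z_4$. It is possible whenever the four nodes are distinct and outside $R$, and none of $uz_1,vz_2,z_3z_4$ is a link. This excludes at most $M[4D(|R|)+4K+3D(K)]$ of the $M^2$ choices. Counting the switchings from both sides gives Eq. (9).

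Next we condition on a *history* $\omega$, which specifies $v_0,\dots,v_n$ and that $T>n$. For part (iv) of the theorem we let $\omega$ also give such information about an independent KGW on the same network, whose path is called $\Pi$. Take $R$ to contain all nodes of the paths.

The links guaranteed by $\omega$ are *known*, and the other pairs in $R$ are *open*. For KGWs an open pair is *neutral* if no one path contains both its nodes. For non-reversal walks all open pairs are neutral. We also allow $\omega$ to specify that some neutral pairs are linked, in which case they become known. Let $s_u$ be $k_u$ minus the number of known links at $u$, and let $c_u$ be the number of linked open pairs at $u$.

Suppose that $G$ contains the known links. The probability of a non-reversal history then depends only on the degrees. That of a KGW history is
$$\frac{\mathbf 1(r_n\ge1)}{N\,r_0r_1\cdots r_{n-1}},$$
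where $r_i$ is the number of neighbours of $v_i$ outside $S_i$. It depends only on the graph induced on $R$. Linking an open pair lowers at most one $r_i$, by one unit, and so multiplies this probability by at most 2 for each walk. Linking a neutral pair leaves it unchanged.

Let $uv$ be open and let $F$ give the state of all other pairs in $R$. By Bayes' rule and Eq. (9), the odds that $uv$ is a link satisfy

$$\frac{\Pr(uv\in G\,|\,\omega,F)}{\Pr(uv\notin G\,|\,\omega,F)}\ \begin{cases}\le 5f_uf_v/M&\text{always},\\[2pt] =[1+O(\eta)]\,f_uf_v/M&\text{if }uv\text{ is neutral}.\end{cases}\tag{10}$$

Since $f_u\le s_u$, summing the first bound over $v\in R$ gives

$$\mathrm E(c_u|\omega)\le5\eta s_u.\tag{11}$$

By Markov's inequality, a node with $s_u\ge1$ thus has a neighbour outside $R$ with probability at least $1-5\eta$.

We also have $s_us_v-c_us_v-c_vs_u\le f_uf_v\le s_us_v$. Averaging over $F$ with Eqs. (10) and (11), we obtain for a neutral pair

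$$(1-C\eta)\frac{s_us_v}{M+s_us_v}\le\Pr(uv\in G\,|\,\omega)\le(1+C\eta)\frac{s_us_v}{M}.\tag{12}$$

These bounds hold for every history of positive probability, however atypical. They can be applied to several neutral pairs in succession.

### B. Moving and stopping

Fix $0<\epsilon\le1/10$. We can choose $b$ large and $\delta$ small so that, for large $N$ and $n,|\Pi|\le\delta N$, the quantities $1/b$, $\eta$, $bK/M$ and $\sum_{k_v>b}k_v/M$ are all below a small multiple of $\epsilon^2$. Here $R$ consists of the paths and at most one further node.

Call a node *ordinary* if it has degree at most $b$ and is not on $\Pi$. Let $\Pi_b$ be the set of nodes of $\Pi$ with degree at most $b$. The stopping probability is $h_n=\Pr(T=n+1|\omega)$.

We claim that if $v_n$ is ordinary, then

$$\Pr(v_{n+1}=v,\ T>n+1\,|\,\omega)\ge(1-\epsilon)\lambda_v\qquad(v\notin S_n\cup\Pi_b),\tag{13}$$

$$h_n\ge(1-\epsilon)\,a\,e_m(S_{n-2}\setminus\Pi_b).\tag{14}$$

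We also claim that if $\Pi$ is absent, then for any $v_n$,

$$\Pr(v_{n+1}=v\,|\,\omega)\le(1+\epsilon)\lambda_v\qquad(v\notin S_n),\tag{15}$$

$$h_n\le(1+\epsilon)\,a\,\big[e_m(S_n\setminus\{v_0\})+\lambda_{v_0}\big]\le\epsilon.\tag{16}$$

Write $u=v_n$. A non-reversal walk selects $v\ne v_{n-1}$ with probability $\Pr(uv\in G|\omega)/s_u$, and it stops if $v\in S_{n-2}$. The interior nodes of its path have $s_v=k_v-2$, so all four bounds follow from Eq. (12).

*Lower bounds for KGWs.* An ordinary $u$ has $r_n\le s_u\le b$. Each link from $u$ to an unvisited node is therefore taken with probability at least $1/s_u$.

For $v\notin S_n\cup\Pi_b$ the pair $uv$ is neutral, $s_v\ge2$, and $s_v\ge(1-2/b)k_v$. Apply Eq. (12) and add $uv$ to the history. By Eq. (11), $v$ then has a neighbour outside $R$ with probability at least $1-5\eta$. This proves Eq. (13).

Now take $v\notin S_n\cup\Pi$ of degree $k_0$, and $A\subseteq S_{n-2}\setminus\Pi_b$ with $|A|=m$. All pairs containing $v$ are neutral. Applying Eq. (12) $k_0$ times, we find that the neighbours of $v$ are exactly $A\cup\{u\}$ with probability at least
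$$(1-C\eta)\,k_0!\,\frac{s_u}{M}\prod_{z\in A}\frac{s_z}{M}.$$
In that event a step to $v$ blocks the walk. There are $[1-O(\eta)]N_{k_0}$ choices of $v$, and $s_z/M\ge(1-4/b)y_z$. Dividing by $s_u$ and summing over $A$ and $v$ gives Eq. (14).

*Upper bounds for KGWs.* Take $R=S_n\cup\{v\}$, so that $f_u=r_n$. Equation (10) gives
$$\Pr(v_{n+1}=v\,|\,\omega,F)\le(1+C\eta)f_v/M,$$
which implies Eq. (15).

A node $v$ of degree $k$ blocks the walk only if it is linked to $k-1$ nodes of $S_{n-1}$, and then $f_v=1$. Let $E_j$ be the $j$th elementary symmetric polynomial in the numbers $s_z/M$, $z\in S_{n-1}$. By Eq. (12), the probability of being blocked at $v$ is at most $(1+C\eta)^kk!\,E_{k-1}/M$.

The nodes of degree $k_0$ thus contribute at most $[1+O(\eta)]aE_m$ to $h_n$. For the others, $(j+1)E_{j+1}\le E_1E_j\le\eta E_j$ gives
$$k!\,E_{k-1}\le k\,m!\,\eta^{k-k_0}E_m.$$
Since the degrees sum to $M$, their total contribution is $O(\eta)E_m$. Finally, $E_m\le e_m(S_n\setminus\{v_0\})+\lambda_{v_0}\le2\eta$. This proves Eq. (16).

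## IV. Survival probability

### A. Independent clocks

Each $\pi_v$ is increasing and concave, so $\mu(t)\le\mu(\theta t)\le\theta^m\mu(t)$ for $\theta\ge1$. Hence

$$\theta H(t)\le H(\theta t)\le\theta^{m+1}H(t),\qquad H(t)\le at\mu(t)\le(m+1)H(t).\tag{17}$$

Put $p(t)=\sum_vy_v\pi_v(t)$. Then $\mu\le p^m$, and $p(t)\le bt/M+\sum_{k_v>b}k_v/M$ for every $b$. So $p(t)\to0$ when $t=o(N)$.

For $t\le N$, each node of degree at least 3 has $y_v\pi_v\ge ct/N^2$. Therefore $\mu(t)\ge c(t/N)^m$ and $n_*=O(N^{m/(m+1)})$. It follows that $p(n_*)\to0$, and then $an_*\mu(n_*)\ge1$ forces $n_*\to\infty$.

To bound the fluctuations of $X$, expand it in the independent centred variables $\mathbf 1(v\in U(t))-\pi_v$. This gives
$$\operatorname{Var}X=\sum_{j=1}^m\sum_{|B|=j}\mu_B^2\prod_{v\in B}y_v^2\pi_v(1-\pi_v),$$
where $\mu_B$ is the sum (5) taken over sets of size $m-j$ disjoint from $B$. We have $y_v(1-\pi_v)\le1/t$, $\mu_B\le p^{m-j}$, and $\sum_{|B|=j}\mu_B\prod_{v\in B}y_v\pi_v=\binom mj\mu$. Thus

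$$\frac{\operatorname{Var}X}{\mu^2}\le\frac{(p+1/t)^m-p^m}{\mu}\le\frac{m\,(p+1/t)^{m-1}}{t\mu}.\tag{18}$$

For $t\asymp n_*$ we have $t\mu\asymp1$. The ratio (18) is then bounded for $m=1$ and tends to zero for $m\ge2$.

By the Paley–Zygmund inequality, $X(n_*)\ge\mu(n_*)/2\ge1/(2an_*)$ with probability at least $c$. The set $U(jn_*)$ is distributed as the union of $j$ independent copies of $U(n_*)$. So $X(jn_*)\ge1/(2an_*)$ except with probability at most $(1-c)^j$. For each fixed $c_1>0$ this yields

$$\mathrm E\,e^{-c_1tX(t)}\le Ce^{-ct/n_*}.\tag{19}$$

Since $\Lambda(t)\ge(at/2)X(t/2)$, Eq. (19) and Jensen's inequality give $e^{-H(t)}\le\Phi(t)\le Ce^{-ct/n_*}$.

For $m\ge2$ and $t\asymp n_*$, Eq. (18) implies $\mathrm E|\Lambda(t)-H(t)|\to0$, because times below $\theta n_*$ contribute at most $2\theta$ for any $\theta<1$. Hence $\Phi-e^{-H}\to0$, and part (iii) will follow from (i) and (ii). For $m=1$ we have $\operatorname{Var}X\le K\mu/M$, so the same replacement is valid if $Kn_*/N\to0$.

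### B. Comparison with the walk

Let $Q$ be the law of the path that starts at a uniform node and moves with probabilities $\Pr(v_{i+1}=v,\,T>i+1|\omega)/(1-h_i)$. It is abandoned if $h_i=1$. Multiplying conditional probabilities gives, for any property $\mathcal B$ of the path,

$$\Pr(T>n,\ \mathcal B)=\mathrm E_Q\Big[\mathbf 1_{\mathcal B}\prod_{i<n}(1-h_i)\Big].\tag{20}$$

If $\Pi$ is present, all probabilities here are conditional on its history.

Let $\xi_1,\xi_2,\dots$ be independent draws, each equal to node $v$ with probability $(1-\epsilon)\lambda_v$ and blank with probability $\epsilon$. By Eq. (13), we can generate $Q$ so that the $j$th step out of an ordinary node goes to $\xi_j$ whenever $\xi_j$ is an unvisited node outside $\Pi_b$. The remaining probability is supplied by independent random choices.

Let $\Xi_j$ be the set of nodes among the first $j$ draws, empty for $j\le0$. If $v_i$ is the $j$th ordinary node of the path, then $\Xi_{j-3}\setminus\Pi_b\subseteq S_{i-2}$.

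Let $\mathcal B_n$ be the event that more than $2\epsilon n$ of the nodes $v_0,\dots,v_{n-1}$ are not ordinary. Outside $\mathcal B_n$, Eq. (14) gives
$$Z:=\sum_{i<n}h_i\ \ge\ Z^-:=(1-\epsilon)a\sum_{j=1}^{\lceil(1-2\epsilon)n\rceil}e_m(\Xi_{j-3}\setminus\Pi_b).$$
Therefore, for $n\le\delta N$,

$$\Pr(T>n)\le\Pr(T>n,\ \mathcal B_n)+\mathrm E\,e^{-Z^-}.\tag{21}$$

Place the draws at the points of a Poisson process of rate $1/(1-\epsilon)$. The times at which the nodes first appear are then the clocks of Sec. II. The number of draws up to time $(1-2\epsilon)j$ is Poisson with mean at most $(1-\epsilon)j$. By Chernoff's bound,

$$\Pr\big[U((1-2\epsilon)j)\not\subseteq\Xi_{j-3}\big]\le Ce^{-cj},\tag{22}$$

with constants that depend on $\epsilon$.

Now let $n\asymp n_*$ and $|\Pi|=O(n_*)$. We bound the $j$th term of $Z^-$ from below by $X((1-2\epsilon)j)$, with two errors.

* Failures of the inclusion in Eq. (22) cost on average at most $\sum_j\min\{Ce^{-cj},\mu(j)\}$. This tends to zero by dominated convergence.
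* Omitting $\Pi_b$ lowers $\mu(t)$ by at most $\bar\mu(t)\,|\Pi|b^2t/M^2$, where $\bar\mu$ is the sum (5) with $m-1$ in place of $m$. The nodes of degree at least 3 give $\mu\ge c\bar\mu t/N$, so this loss is $o(\mu(t))$.

Thus $Z^-\ge(1-\epsilon)\Lambda((1-4\epsilon)n)$, up to a nonnegative error of vanishing mean. With Eq. (17) we get

$$\mathrm E\,[\Lambda(n)-Z^-]_+\le O(\epsilon)+o(1).\tag{23}$$

For the rest of this subsection $\Pi$ is absent. By Eqs. (15) and (16), each step under $Q$ reaches $v$ with probability at most $\rho_v=(1+3\epsilon)\lambda_v$. It therefore reaches a degree above $b$ with probability at most $\epsilon$, whatever the past. Chernoff's bound gives $Q(\mathcal B_n)\le Ce^{-cn}$. Equations (20), (21) and (23) now yield
$$\Pr(T>n)\le\Phi(n)+O(\epsilon)+o(1).$$

For the opposite inequality we bound the mean of $Z$. Fix a set $A$ of $m$ nodes and a time $j$. For $i\le j$ consider
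$$Y_i=\prod_{v\in A\setminus\{v_1,\dots,v_i\}}\big[1-(1-\rho_v)^{j-i}\big].$$
Put $\chi_v=1-(1-\rho_v)^{j-i-1}$. The conditional mean of $Y_{i+1}$ is at most
$$\prod_v\chi_v+\sum_v\rho_v(1-\chi_v)\prod_{u\ne v}\chi_u\le\prod_v[\chi_v+\rho_v(1-\chi_v)]=Y_i.$$
Since $\max_v\rho_v\to0$, it follows that
$$Q(A\subseteq\{v_1,\dots,v_j\})=\mathrm E_QY_j\le Y_0\le(1+4\epsilon)^m\prod_{v\in A}\pi_v(j).$$

We insert this in Eq. (16) and use $\mathrm E\lambda_{v_0}=1/N$, which gives $\mathrm E_QZ\le H(n)+O(\epsilon)+o(1)$. On the other hand, Eq. (23) remains true with $Z$ in place of $Z^-$, because $\mathrm E[Z^--Z]_+\le anQ(\mathcal B_n)\to0$. Together these facts show that $\mathrm E|Z-\Lambda(n)|\le O(\epsilon)+o(1)$. As $h_i\le\epsilon$, Eq. (20) gives
$$\Pr(T>n)\ge\mathrm E_Q\,e^{-(1+\epsilon)Z}\ge\Phi(n)-O(\epsilon)-o(1).$$

Letting $\epsilon\to0$ proves (i) for $n\asymp n_*$. Monotonicity extends it to all $n$, since $\Phi$ is close to 1 for $n\ll n_*$ and close to 0 for $n\gg n_*$.

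For (ii), take $\epsilon=1/10$ and any $n\le\delta N$. Apply Eq. (22) to the middle term of $Z^-$. The later terms are no smaller, so $Z^-\ge cnX(n/4)$ except with probability $Ce^{-cn}$. Equations (19) and (21) then give $\Pr(T>n)\le Ce^{-cn/n_*}$. For $\delta N<n\le N$ we use $\Pr(T>n)\le\Pr(T>\lfloor\delta n\rfloor)$, and $T$ never exceeds $N$. The moments follow from (i) by dominated convergence in the variable $n/n_*$.

### C. A single network

Let $k_0\ge3$ and $n\asymp n_*$, and run two independent KGWs on the same network. Condition on the first surviving beyond step $n$, and on its path $\Pi$ up to that step. We need to bound the probability of $\mathcal B_n$ for the second walk.

Each step of the second walk uses either an open pair or a link of $\Pi$. At a step from $u=v_i$ along an open pair we have $f_u\le r_i$. By Eq. (10), such a step reaches a given $v$ with probability at most $5\lambda_v$. So it reaches a non-ordinary node with probability at most $\epsilon^2$.

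Suppose instead that the walk has just reached $u$ along $\Pi$. Then $u$ has at most two known links, so $s_u\ge1$. By Eq. (11), $u$ has a neighbour outside both paths with probability at least $1-5\eta$. The next step therefore follows $\Pi$ with probability at most $1/2+5\eta\le2/3$, and a run of steps along $\Pi$ has mean length at most 3.

Every run starts at $v_0$ or at a non-ordinary node entered through an open pair. The mean number of non-ordinary nodes met in $n$ steps is thus at most $4(1+\epsilon^2n)$. Markov's inequality gives $\Pr(T>n,\mathcal B_n)\le2\epsilon+o(1)$.

By Eqs. (21) and (23), the second walk survives with probability at most $\Phi(n)+O(\epsilon)+o(1)$, uniformly in $\Pi$. Hence
$$\mathrm E\big[\Pr(L>n|G)^2\big]\le\Phi(n)^2+o(1).$$
The mean of $\Pr(L>n|G)$ is $\Phi(n)+o(1)$, so its variance tends to zero. Monotonicity in $n$ makes the convergence uniform, and the tail bound in (ii) extends it to the moments. This proves (iv) and completes the proof of the theorem. ∎

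## V. Regular networks and short-tailed degree distributions

Write $g(k)=(k-2)(1-e^{-kt/M})/M$, so that $p=\sum_vg(k_v)$. Choosing the $m$ nodes in Eq. (5) one at a time shows that
$$[p-(m-1)g(K)]_+^m\le m!\,\mu\le p^m.$$
For KGWs $a/m!=q$. On any time scale where $g(K)=o(p)$ we therefore have

$$H(t)\simeq q\int_0^tp(s)^{k_0-1}ds.\tag{24}$$

In this section we suppose that Eq. (3) holds with $k_v^2$ as the summand. This covers regular networks, short-tailed distributions, and power laws with $\gamma>3$. Then $w\asymp1$ and $K=o(N^{1/2})$. For $t=o(N)$ we have $p(t)\simeq wt/N$ and $g(K)\le K^2t/M^2=o(p)$.

### A. Self-intersection length

Here $H(t)\simeq wt^2/2N$ and $n_*\asymp N^{1/2}$. Since $Kn_*/N\to0$, we may replace $\Phi$ by $e^{-H}$:

$$\Pr(l>n)=e^{-wn^2/2N}+o(1),\qquad\langle l\rangle\simeq\Big(\frac{\pi N}{2w}\Big)^{1/2}.\tag{25}$$

### B. Attrition length

Equation (24) gives $H(t)\simeq(t/x_0)^{k_0}$. We may again replace $\Phi$ by $e^{-H}$, also for $k_0=2$. So Eq. (1) holds with a vanishing error, and $\langle L\rangle\simeq x_0\,\Gamma(1+1/k_0)$. For these networks the formulas of Ref. [4] are asymptotically exact, including their amplitudes.

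## VI. Scale-free networks

Let $P(k)=c_\gamma k^{-\gamma}$ for $k\ge k_0$, with $2<\gamma\le3$ and $c_\gamma$ fixed by normalization. We allow any largest degree $K\to\infty$ up to the natural cutoff, $K=O(N^{1/(\gamma-1)})$. The number of nodes of degree at least $k$ is taken to be
$$[1+o(1)]\,N\sum_{j=k}^KP(j)+O(1),$$
uniformly for $k_0\le k\le K$. The assumptions of Sec. II then hold. Moreover $w\asymp K^{3-\gamma}$ for $\gamma<3$, and $w\simeq c_3\langle k\rangle^{-2}\ln K$ for $\gamma=3$.

Since $g$ is increasing, summation by parts gives

$$p(t)=[1+o(1)]\,N\sum_{k=k_0}^KP(k)g(k)+O(g(K)).\tag{26}$$

For $\gamma<3$ and $t=o(N)$, the sum is dominated by degrees of order $\min(K,M/t)$. These diverge, so the sum may be replaced by an integral:

$$p(t)\simeq\frac{c_\gamma}{\langle k\rangle}\Big(\frac tM\Big)^{\gamma-2}\psi(z),\qquad z=\frac{Kt}M,\qquad\psi(z)=\int_0^zx^{1-\gamma}(1-e^{-x})\,dx.\tag{27}$$

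This requires $g(K)$ to be negligible compared with the expression for $p$ in Eq. (27). Their ratio is of order

$$\frac{K^{\gamma-1}}{N}\min(1,z^{2-\gamma}).\tag{28}$$

Equations (24) and (27) therefore hold if $K=o(N^{1/(\gamma-1)})$ or if $z\to\infty$.

For small $z$ we recover $p\simeq wt/N$. For large $z$, $\psi$ tends to $\Gamma(3-\gamma)/(\gamma-2)$ and $p$ grows only as $t^{\gamma-2}$. The reason is that almost all nodes of degree well above $M/t$ have already been visited.

### A. Self-intersection length

Suppose first that $\gamma=3$ or $K=o(N^{1/(\gamma-1)})$. At times $t\asymp(N/w)^{1/2}$ we have $Kt/N\to0$. Then $p\simeq wt/N$, $\Phi$ may be replaced by $e^{-H}$, and Eq. (25) remains valid.

Suppose next that $\gamma<3$ and $K\asymp N^{1/(\gamma-1)}$, so that $(N/w)^{1/2}\asymp N/K$. We always have
$$\frac{wt^2}{2N}-H(t)=\sum_vy_v\int_0^t[\lambda_vs-\pi_v(s)]\,ds,$$
with nonnegative terms. At $t\asymp N/K$, the largest hub alone contributes an amount of order one both to this difference and to $H$. Hence $n_*\asymp N/K$ and $\langle l\rangle\asymp N^{(\gamma-2)/(\gamma-1)}$.

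The exponent in Eq. (25) is thus still correct, but the amplitude is not. Since $\Phi\ge e^{-H}$, we have $\liminf\langle l\rangle/(\pi N/2w)^{1/2}>1$. The correct law is Eq. (8). The same conclusions hold for $L$ when $k_0=2$, with $qw$ in place of $w$.

### B. Attrition length

Let $k_0\ge3$ and $2<\gamma<3$, and define
$$\sigma=(k_0-1)(\gamma-2),\qquad K_c=N^{1/(1+\sigma)}.$$
Since $1+\sigma>\gamma-1$, the degree $K_c$ lies far below the natural cutoff. Inserting Eq. (27) in Eq. (24) gives

$$H(t)\simeq q\Big(\frac{c_\gamma}{\langle k\rangle}\Big)^{k_0-1}\frac{M}{K^{1+\sigma}}\int_0^{Kt/M}z^\sigma\psi(z)^{k_0-1}dz.\tag{29}$$

Consider the times at which the right side is of order one. If $K=O(K_c)$, the ratio (28) vanishes because of its first factor. If $K/K_c\to\infty$, it vanishes because $z\to\infty$. So $\Pr(L>n)=e^{-H(n)}+o(1)$, with $H$ given by Eq. (29), for every cutoff. For $K\asymp K_c$ this formula describes a crossover between two regimes.

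For $K\ll K_c$ we have $z\to0$, and Eq. (1) is recovered. For $K\gg K_c$ the cutoff drops out, and we obtain

$$\Pr(L>n)=e^{-(n/x_1)^{1+\sigma}}+o(1),\qquad\langle L\rangle\simeq x_1\,\Gamma\Big(1+\frac1{1+\sigma}\Big),\tag{30}$$

where

$$x_1^{1+\sigma}=\frac{1+\sigma}{q}\left[\frac{(\gamma-2)\langle k\rangle}{c_\gamma\,\Gamma(3-\gamma)}\right]^{k_0-1}\big(N\langle k\rangle\big)^{\sigma}.\tag{31}$$

In this regime Eq. (1) underestimates the mean length by a diverging factor, $x_1/x_0\asymp(K/K_c)^{(3-\gamma)(1-1/k_0)}$.

For $K\asymp N^\kappa$ we conclude that $\langle L\rangle\asymp N^\alpha$, with

$$\alpha=\max\left\{\Big(1-\frac1{k_0}\Big)\big[1-\kappa(3-\gamma)\big],\ \ \frac{(k_0-1)(\gamma-2)}{1+(k_0-1)(\gamma-2)}\right\}.\tag{32}$$

The first entry is the exponent of Eq. (1). At the natural cutoff the second is strictly larger for every $k_0\ge3$ and $2<\gamma<3$. For $\kappa=1/2$ it is larger when $\sigma>1$. For $\kappa=1/\gamma$, where $NP(K)\asymp1$, it is larger when $(k_0-2)(\gamma-2)>1$. Table I gives examples.

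**Table I.** The exponent $\alpha$ for $\gamma=5/2$.

| $k_0$ | Eq. (1), $\kappa=2/3$ | Eq. (32), $\kappa=2/3$ | Eq. (1), $\kappa=2/5$ | Eq. (32), $\kappa=2/5$ |
|---|---|---|---|---|
| 3 | 4/9 | 1/2 | 8/15 | 8/15 |
| 5 | 8/15 | 2/3 | 16/25 | 2/3 |
| 9 | 16/27 | 4/5 | 32/45 | 4/5 |

Finally, let $\gamma=3$. Then $g(K)=O(t/N)$, and for $t=o(N)$ Eq. (26) gives
$$p(t)\simeq\frac{c_3\,t}{\langle k\rangle^2N}\,\ln\min(K,M/t),$$
so that $g(K)=o(p)$. At the relevant times $\ln(M/t)\simeq k_0^{-1}\ln N$. Equation (1) therefore holds once $w$ is replaced by $c_3\langle k\rangle^{-2}\ln\min(K,N^{1/k_0})$. For $K\asymp N^\kappa$, the scaling $\langle L\rangle\asymp(N/\ln N)^{1-1/k_0}$ of Ref. [5] is correct. If $\kappa>1/k_0$, its amplitude must be multiplied by $(\kappa k_0)^{1-1/k_0}$.

## VII. Discussion

The mechanism proposed in Refs. [4,5] is confirmed: blocking is dominated by nodes of the lowest degree. The bound on $n_*$ in Sec. IV A also shows that $\langle L\rangle=O(N^{1-1/k_0})$ for all the degree sequences considered, so inhomogeneity never raises the exponent.

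The cost of inhomogeneity can be much smaller than Eq. (1) indicates, however. In a scale-free network with $\gamma<3$, raising the cutoff shortens the walks only until $K$ reaches $K_c$. Larger hubs dominate $\langle k^2\rangle$, but they are met early and hold a vanishing share of the links of the visited set when the walk ends. As a result $\alpha\to1$ for large $k_0$ at every $\gamma>2$, whereas Eq. (1) would keep it below $1-\kappa(3-\gamma)$.

Equation (7) also applies where the fraction $p$ of visited link ends is not enough to describe blocking. In a simple graph a hub can close only one exit of a given node, which is why distinct nodes appear in Eq. (5). As an example, let all degrees equal 3 except for one hub with $N^{2/3}\ll K\ll N$. At $t\asymp N/\sqrt K$ we have $\mu(t)\simeq Kt/9N^2$ and $a\simeq2$. The theorem gives $\langle L\rangle\simeq\frac32\sqrt\pi\,N/\sqrt K$, which follows from neither Eq. (1) nor Eq. (24).

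Our results are asymptotic, and we have not estimated rates of convergence. The statement for a single network is proved only for KGWs with $k_0\ge3$. Networks with $\gamma\le2$, and those grown by preferential attachment, lie outside our assumptions.
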